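\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\GQ}{\mathrm{GQ}}
\newcommand{\ID}{\gamma^{\mathrm{ID}}}
\newcommand{\IDf}{\gamma^{\mathrm{ID}}_f}
\newcommand{\Tr}{\operatorname{Tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Identifying codes in generalized quadrangles:\\ a short proof by decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gravier, Parreau, Rottey, Storme and Vandomme found vertex-transitive generalized quadrangles on $n$ points whose optimal integer and fractional identifying codes both have order $n^{1/4}$, $n^{1/3}$ or $n^{2/5}$. We give a short proof of this theorem, with its explicit bounds, by computing the coordinates of a point from its neighbours in the code. For the Hermitian surface, the method gives a code of size $4q^2+2q-2$ in place of $5q^2-2$.
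\end{abstract}

\section*{Introduction}

An identifying code, as defined by Karpovsky, Chakrabarty and Levitin~\cite{KCL}, is a set of vertices of a graph on which the closed neighbourhoods leave distinct non-empty traces. Gravier, Parreau, Rottey, Storme and Vandomme~\cite{GPRSV} compared the smallest size of such a code with its fractional relaxation. Their main result is that the two have the same order in four families of generalized quadrangles, where they construct codes of sizes $3q-3$, $5q-2$, $5q$ and $5q^2-2$. In each family, they first describe the common neighbours of two points by intersecting cones or tangent hyperplanes. They then separate the points case by case, according to their position with respect to the code.

Further families were studied by H\'eger, Kiss, Naki\'c and Storme~\cite{HKNS}. Recently, Vazquez~\cite{V} (for resolving sets in dual polar graphs) and Beke~\cite{B} used unions of random lines. This is a quick way to the order of magnitude, but it does not give the sizes above: five random lines of a $\GQ(q,q^2)$ leave on average about $q^3/2$ pairs unseparated. Beke also improved some of the lower bounds.

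We obtain the explicit sizes without comparing pairs of points. The neighbours of a point on a line are the solutions of one equation, and these solutions reveal the coefficients of the equation up to a factor. With a few lines, we can solve for the point. No description of common neighbourhoods by cones or subspaces is needed, and no subspaces have to be put in general position. The hardest step is to intersect two lines of an affine plane.

In the first three families, our lines are coordinate versions of those of~\cite{GPRSV}, and the idea of deleting a point from each line also comes from there. Our contribution is the decoding, together with a simpler and smaller code in the fourth family.\footnote{We know~\cite{HKNS} only through the account in~\cite{B}, and so claim no priority for the improved size.} Recognizing a hyperplane from its intersections with a few lines is also the idea behind higgledy-piggledy lines~\cite{FS,HPT}. For the lower bounds we use the inequality of~\cite{GPRSV}, with the double counting proof of~\cite{B}.

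\bigskip\noindent\textbf{Outline.} Section~\ref{sec:pre} contains the definitions and two short lemmas. Section~\ref{sec:frac} gives the fractional value and the counting inequality. The theorem is stated and proved in Section~\ref{sec:gq}. An appendix treats three small lower bounds which are stated in~\cite{GPRSV} but do not follow from the argument printed there.

\section{Preliminaries}\label{sec:pre}

Let $N[x]$ be the closed neighbourhood of a vertex $x$. The \emph{trace} of $x$ on a set $S$ is $N[x]\cap S$. The set $S$ is \emph{dominating} if no trace is empty, and \emph{separating} if every vertex is determined by its trace. An \emph{identifying code} has both properties, and $\ID(G)$ is the least size of one.

A \emph{generalized quadrangle} $\GQ(s,t)$ has $s+1$ points on each line, $t+1$ lines on each point and at most one line through two points, and a point outside a line is collinear with exactly one point of it. We always assume $s,t\ge2$, and we identify the quadrangle with its collinearity graph. This graph has $n=(s+1)(st+1)$ vertices and degree $k=s(t+1)$. For $x\ne y$, the set $N[x]\cap N[y]$ is the line $xy$ if $x$ and $y$ are adjacent, and has $t+1$ points otherwise. A trace on a line is one point or the whole line. In particular, every line is dominating.

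The points and lines of a \emph{classical} quadrangle are the subspaces of dimensions $1$ and $2$ on which a suitable form vanishes. We use the non-singular quadratic forms of Witt index $2$ on $\mathbb F_q^5$ and $\mathbb F_q^6$, and the non-degenerate Hermitian form on $\mathbb F_{q^2}^4$. They define $Q(4,q)$, $Q^-(5,q)$ and $H(3,q^2)$ \cite[Section 3.1]{PT}, which are vertex-transitive by Witt's theorem~\cite{T}. We write a point as any vector spanning it. If $B$ is the polar form of the quadratic form, or the Hermitian form itself, then $y\in N[x]$ if and only if $B(x,y)=0$.

The \emph{direction} of a vector is the subspace that it spans, possibly zero.

\begin{lemma}\label{lem:read}
In a classical quadrangle, the trace of $x$ on a line $\langle y_1,y_2\rangle$ determines the direction of $(B(x,y_1),B(x,y_2))$.
\end{lemma}

\begin{proof}
The trace is the kernel of the linear or semilinear form $B(x,\cdot)$ on $\langle y_1,y_2\rangle$, and the kernel determines the form up to a non-zero factor.
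\end{proof}

The second lemma is needed only for the additive constants.

\begin{lemma}\label{lem:delete}
Let $S$ be a separating set of a generalized quadrangle $G$ which is a union of $m\ge3$ lines. If two of these lines meet none of the others, and no line is covered by the others, then $\ID(G)\le|S|-m$.
\end{lemma}

\begin{proof}
Call the lines $L_1,\dots,L_m$, where $L_2$ and $L_3$ meet no other. For $i\ne2,3$, choose $r_i\in L_i$ on no other of these lines. Let $r_2$ be the neighbour of $r_1$ on $L_2$. The line $r_1r_2$ has at most $s-1$ points outside $S$, each with one neighbour on $L_3$. Choose $r_3\in L_3$ adjacent to none of them.

The trace of a point on $L_i\setminus\{r_i\}$ has size $0$, $1$ or $s$, and determines its trace on $L_i$. Hence $S\setminus\{r_1,\dots,r_m\}$ is separating. A point that it does not dominate would lie outside $S$ and be adjacent to every $r_i$. It would thus lie on $r_1r_2$, contrary to the choice of $r_3$.
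\end{proof}

\section{Fractional relaxation and a lower bound}\label{sec:frac}

The fractional value $\IDf(G)$ is the least total weight of a function from the vertices to $[0,1]$ that gives weight at least $1$ to every set $N[x]$ and every symmetric difference $N[x]\Delta N[y]$ with $x\ne y$.

\begin{proposition}\label{prop:frac}
If $G$ is a $\GQ(s,t)$, then $\IDf(G)=n/(k+1)$. This number lies between $(s+1)/2$ and $s+1$.
\end{proposition}

\begin{proof}
Summing the constraints for the sets $N[x]$ gives $\IDf(G)\ge n/(k+1)$. Two closed neighbourhoods share at most $\max(s,t)+1\le(k+1)/2$ points, so the constant weight $1/(k+1)$ is feasible. Finally, $st+1<k+1<2(st+1)$.
\end{proof}

\begin{proposition}[Gravier \textit{et al.}~\cite{GPRSV}]\label{prop:count}
If a $\GQ(s,t)$ has an identifying code $C$ of size $c$, then $6n\le c(c+2k+5)$.
\end{proposition}

\begin{proof}
Let $d_x=|N[x]\cap C|\ge1$. At most $c$ points have $d_x=1$ and at most $\binom c2$ have $d_x=2$. Hence $3n-(k+1)c=\sum_x(3-d_x)\le2c+\binom c2$.
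\end{proof}

\section{Generalized quadrangles}\label{sec:gq}

\begin{theorem}\label{thm:main}
Let $q$ be a prime power, with $q\ge4$ even in the first row below. Each graph $G$ of the table is vertex-transitive, $\ID(G)$ satisfies the given bounds, and both $\ID(G)$ and $\IDf(G)$ have the given order.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}\hline
$G$ & $(s,t)$ & Lower bound & Upper bound & Order\\\hline
$T_2^*(\mathcal O)$ & $(q-1,q+1)$ & $3q-7$ & $3q-3$ & $n^{1/3}$\\
$Q(4,q)$ & $(q,q)$ & $3q-4$ & $5q-2$ & $n^{1/3}$\\
$Q^-(5,q)$ & $(q,q^2)$ & $3q+2$ if $q\ge3$ & $5q$ & $n^{1/4}$\\
$H(3,q^2)$ & $(q^2,q)$ & $2q^2-2$ & $4q^2+2q-2$ & $n^{2/5}$\\\hline
\end{tabular}
\end{center}
Here $\mathcal O$ is a hyperconic. The lower bounds hold for all quadrangles with these parameters.
\end{theorem}

Note that $4q^2+2q-2\le5q^2-2$ for all $q\ge2$. The condition $q\ge3$ in the third row is absent from~\cite{GPRSV}, but it is necessary (Remark~\ref{rem:two}).

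Throughout, $F=\mathbb F_q$ and $E=\mathbb F_{q^2}$. For $u\in E$, we write $\bar u=u^q$, $\Tr u=u+\bar u$ and $\nu(u)=u\bar u$.

\subsection{Identifying codes in $T_2^*(\mathcal O)$}

Let $q\ge4$ be even, and let $\mathcal O$ consist of the conic $XY=Z^2$ and the point $(0,0,1)$. The quadrangle $T_2^*(\mathcal O)$ has point set $F^3$, and its lines are the affine lines with direction in $\mathcal O$ \cite[3.1.3]{PT}. Translations act transitively on its points.

\begin{proposition}\label{prop:T}
We have $\ID(T_2^*(\mathcal O))\le3q-3$.
\end{proposition}

\begin{proof}
Take the three disjoint lines $\{(\alpha,\beta)\}\times F$ with $(\alpha,\beta)=(0,0),(0,1),(1,0)$. If $(x,y,z)$ is outside such a line, its neighbour $(\alpha,\beta,h)$ on the line satisfies
\[
h^2=z^2+(x+\alpha)(y+\beta).
\]
The trace of a point outside the three lines therefore gives
\[
z^2+xy,\qquad z^2+xy+x,\qquad z^2+xy+y.
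\]
These give $x$ and $y$, and then $z$, since squaring is injective. For a point on one of the lines, the trace contains that line, which gives $(x,y)$, and the neighbour on another line gives $z$. So the $3q$ points are separating, and Lemma~\ref{lem:delete} applies.
\end{proof}

\subsection{Identifying codes in the parabolic and elliptic quadrics}

\begin{proposition}\label{prop:Q}
We have $\ID(Q(4,q))\le5q-2$ and $\ID(Q^-(5,q))\le5q$.
\end{proposition}

We use one standard model for both quadrics. View $E$ as a plane over $F$, with the non-degenerate symmetric product $u\cdot v=\Tr(u\bar v)$. All directions are taken over $F$. Fix $\varepsilon,\theta\in E\setminus\{0\}$ with $\Tr\varepsilon=0$ and $\Tr\theta=1$, so that
\[
u\cdot\varepsilon u=0\qquad\text{and}\qquad u\cdot\theta u=\nu(u).
\]
The points are the non-zero triples $x=(a,b,z)$, up to a factor in $F$, such that
\[
a\cdot b=\nu(z).
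\]
Here $a,b\in E$, while $z\in F$ for $Q(4,q)$ and $z\in E$ for $Q^-(5,q)$. Indeed, $a\cdot b$ is a sum of two hyperbolic planes and $\nu$ vanishes only at $0$. The polar form is $B(x,x')=a\cdot b'+b\cdot a'-z\cdot z'$.

\begin{proof}[Proof of Proposition~\ref{prop:Q}]
For $\beta\in\{0,\varepsilon,\theta,\theta+\varepsilon\}$ and $\tau=\Tr\beta\in\{0,1\}$, put
\[
L_\infty=\{(0,u,0):u\in E\},\qquad L_\beta=\{(u,\bar\beta u,\tau u):u\in E\}.
\]
Since $u\cdot\bar\beta u=\tau\nu(u)=\nu(\tau u)$, these are five lines of $Q^-(5,q)$. They are pairwise disjoint, and $L_\infty$, $L_0$, $L_\varepsilon$ lie in $Q(4,q)$. The form $B(x,\cdot)$ equals $a\cdot u$ on $L_\infty$ and $(b+\beta a-\tau z)\cdot u$ on $L_\beta$. By Lemma~\ref{lem:read}, the traces of $x$ on the five lines give the directions of
\[
a,\qquad b,\quad b+\varepsilon a,\qquad g,\quad g+\varepsilon a,\qquad\text{where }g=b+\theta a-z.
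\]

We use $L_\infty$, $L_0$, $L_\varepsilon$ in both quadrics. If $a=0$, then $z=0$ and the direction of $b$ gives the point. Otherwise, scale $x$ so that $a$ is a chosen vector of its direction. Now $a$ is known, and for any $v\in E$:
\begin{quote}
$(*)$ From the directions of $v$ and $v+\varepsilon a$, we either find $v$, or learn that $v\in F\varepsilon a$ and hence $a\cdot v=0$.
\end{quote}
Indeed, $v$ lies in the two known affine subspaces $Fv$ and $F(v+\varepsilon a)-\varepsilon a$. Either it is their only common point, or both are the line through $0$ and $-\varepsilon a$.

\medskip\noindent\emph{The elliptic quadric.} Take all five lines. We have
\[
a\cdot b=\nu(z),\qquad a\cdot g=\nu(z)+\nu(a)-a\cdot z=\nu(z-a).
\]
By $(*)$, we find $b$ or learn that $z=0$, and we find $g$ or learn that $z=a$. As $a\ne0$, we know two of $b,g,z$, and $g=b+\theta a-z$ gives the third. So the $5q+5$ points are separating, and Lemma~\ref{lem:delete} gives the bound $5q$.

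\medskip\noindent\emph{The parabolic quadric.} Let $u_1,u_2$ be a basis of $E$ and choose $w_i$ with $\varepsilon u_i\cdot w_i=1$. To the three common lines, add the two lines of the quadric
\[
M_i=\langle(0,u_i,0),(\varepsilon u_i,w_i,1)\rangle\qquad(i=1,2).
\]
The trace on $M_i$ gives the direction of $(a\cdot u_i,\ a\cdot w_i+b\cdot\varepsilon u_i-2z)$. The first entry is known, and is non-zero for some $i$. For this $i$, we obtain $\rho=b\cdot\varepsilon u_i-2z$. If $(*)$ gives $b$, then we know $2z$ and $z^2=a\cdot b$, hence $z$ in any characteristic. If not, then $z=0$ and $b=\lambda\varepsilon a$ with $\lambda\in F$, and $\rho=\lambda\nu(\varepsilon)(a\cdot u_i)$ gives $\lambda$. So the union of the five lines is separating.

The only point of $M_i$ with $z=0$ is $(0,u_i,0)\in L_\infty$. Hence the union has at most $5q+3$ points, and $L_0$, $L_\varepsilon$ meet no other line. Each line meets at most two others, so it is not covered by them. Lemma~\ref{lem:delete} gives the bound $5q-2$.
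\end{proof}

\subsection{Identifying codes in the Hermitian surface}

\begin{proposition}\label{prop:H}
We have $\ID(H(3,q^2))\le4q^2+2q-2$.
\end{proposition}

\begin{proof}
Use the form $B(x,y)=\sum_i x_i\bar y_{i+2}$ on $E^4$, with indices modulo $4$ and standard basis $(e_i)$. Let $C$ be the set of points of $H(3,q^2)$ with at most two non-zero coordinates. It consists of the $4q^2$ points of the four lines $\langle e_i,e_{i+1}\rangle$ and the $2(q-1)$ points $e_i+\lambda e_{i+2}$ with $i\in\{0,1\}$ and $\bar\lambda=-\lambda\ne0$. It contains a line, so it is dominating.

By Lemma~\ref{lem:read}, the trace of $x$ gives the direction over $E$ of each pair $(x_i,x_{i+1})$. So we know which coordinates vanish, and the ratio of any two consecutive non-zero ones. This determines the point unless its support is $\{0,2\}$ or $\{1,3\}$. In that case $x\in C$, and $x$ is the only point with this support in its own trace, because $B(e_i+\lambda e_{i+2},e_i+\mu e_{i+2})=\lambda-\mu$ when $\bar\mu=-\mu$.
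\end{proof}

\subsection{Lower bounds and orders}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds are Propositions~\ref{prop:T}, \ref{prop:Q} and~\ref{prop:H}. With Proposition~\ref{prop:frac}, they give $s/2\le\IDf(G)\le\ID(G)\le5s$. The orders follow from $n=\Theta(s^2t)$.

For the lower bounds, Proposition~\ref{prop:count} excludes all sizes up to $c$ whenever the last column below is positive.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
(s,t)&c&6n-c(c+2k+5)\\\hline
(q-1,q+1)&3q-8&q^2+61q-56\\
(q,q)&3q-5&q^2+31q+6\\
(q,q^2)&3q+1&q(4q^2-15q-17)\\
(q^2,q)&2q^2-3&2q^3(q-2)^2+4q^3+14q^2+12
\end{array}
\]
It is positive except in the third row for $q\le4$. The values $q=3,4$ are treated in the appendix.
\end{proof}

The same inequality excludes $c=18,41,89$ in a $\GQ(q-1,q+1)$ with $q=8,16,32$ respectively. This gives the refined lower bounds $19,42,90$ of~\cite{GPRSV}. Their bound $9$ for $q=4$ is also proved in the appendix.

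\begin{remark}\label{rem:two}
The bound $3q+2$ is false for $q=2$. The quadrangle $Q^-(5,2)$ has points $a_i$, $b_i$ and $c_{ij}=c_{ji}$, for distinct $i,j\in\{1,\dots,6\}$. Its lines are the triples $\{a_i,b_j,c_{ij}\}$ and the triples of points $c_{ij}$ with disjoint index pairs \cite[Section 6.1]{PT}. On $C=\{a_1,\dots,a_6\}$, the traces of $a_i$, $b_i$ and $c_{ij}$ are $\{a_i\}$, $C\setminus\{a_i\}$ and $\{a_i,a_j\}$. So $C$ is an identifying code of size $6$.
\end{remark}

\section*{Conclusion and Perspectives}

In all four families, a point is recovered from its neighbours in the code by a few field operations. The leading constant of $\ID$ remains to be found in the three classical families. For $Q^-(5,q)$, Beke's lower bound $4q-6$~\cite{B} places it between $4$ and $5$. For $H(3,q^2)$, Theorem~\ref{thm:main} places it between $2$ and $4$.

\appendix
\section{Three small parameter sets}

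\begin{proposition}
An identifying code of a $\GQ(3,5)$, a $\GQ(4,16)$ or a $\GQ(3,9)$ has at least $9$, $14$ or $11$ points respectively.
\end{proposition}

\begin{proof}
A superset of an identifying code is one too, so it suffices to exclude a code $C$ of size $c=8$, $13$ or $10$ respectively. Put $d_x=|N[x]\cap C|$ and $A=\sum_{x\in C}(d_x-1)$. Counting over the ordered pairs of points of $C$ gives
\[
\sum_x d_x(d_x-1)=(t+1)c(c-1)-(t-s)A.
\]
Let $D\ge3$ be an upper bound for all $d_x$. The product $(d_x-3)(d_x-D)$ is positive only for $d_x\in\{1,2\}$, so its sum over $x$ is at most $2(D-1)c+(D-2)\binom c2$. Expanding, we get
\begin{equation}\label{eq:second}
(t+1)c(c-1)-(t-s)A\le(D+2)(k+1)c-3Dn+2(D-1)c+(D-2)\tbinom c2.
\end{equation}
Moreover, the count in Proposition~\ref{prop:count} shows that
\[
A-2c\le\sum_x\max(d_x-3,0)\le(k+1)c-3n+2c+\tbinom c2.
\]
Thus $A\le20$ for a $\GQ(3,5)$ and $A\le52$ for a $\GQ(4,16)$. With $D=c$, inequality~\eqref{eq:second} gives $296\le264$ and $2028\le1950$, both false.

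In a $\GQ(3,9)$, fix a point $x$ and put $J=C\setminus N[x]$ and $j=|J|=10-d_x$. On a line $L$ through $x$, the three points $y\ne x$ have traces $(L\cap C)\cup(N[y]\cap J)$, so $j\ge1$. The three sets $N[y]\cap J$ are disjoint and cover $J$. Call $L$ \emph{free} if $L\cap C\subseteq\{x\}$.
\begin{itemize}
\item If $x\notin C$, at least $j$ of the ten lines through $x$ are free. Any $j$ of them give $3j$ distinct non-empty subsets of $J$, of total size $j^2$. At most $j$ are singletons, so $j^2\ge5j$ and $d_x\le5$.
\item If $x\in C$, at least $j+1$ lines are free. Any $j+1$ of them give $3(j+1)$ distinct subsets of $J$, of total size $j(j+1)$. Counting those of size at most $2$, we get $j(j+1)\ge9(j+1)-3-2j-\binom j2$. Hence $j\ge6$ and $d_x\le4$.
\end{itemize}
So $A\le30$ and we may take $D=5$. Now~\eqref{eq:second} gives $720\le705$, which is false.
\end{proof}

\begin{thebibliography}{9}

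\bibitem{B} \'A. Beke. New results on identifying codes in generalized quadrangles. arXiv:2612.06483, 2026.

\bibitem{FS} Sz. L. Fancsali and P. Sziklai. Lines in higgledy-piggledy position. arXiv:1402.4028, 2014.

\bibitem{GPRSV} S. Gravier, A. Parreau, S. Rottey, L. Storme and \'E. Vandomme. Identifying codes in vertex-transitive graphs and strongly regular graphs. \emph{Electron. J. Combin.}, 22(4):\#P4.6, 2015. arXiv:1411.5275.

\bibitem{HKNS} T. H\'eger, Gy. Kiss, A. Naki\'c and L. Storme. Identifying codes for generalized quadrangles. \emph{J. Geom.}, 115:9, 2024.

\bibitem{HPT} T. H\'eger, B. Patk\'os and M. Tak\'ats. Search problems in vector spaces. arXiv:1309.6731, 2013.

\bibitem{KCL} M. G. Karpovsky, K. Chakrabarty and L. B. Levitin. On a new class of codes for identifying vertices in graphs. \emph{IEEE Trans. Inform. Theory}, 44(2):599--611, 1998.

\bibitem{PT} S. E. Payne and J. A. Thas. \emph{Finite Generalized Quadrangles}. Pitman, 1984.

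\bibitem{T} D. E. Taylor. \emph{The Geometry of the Classical Groups}. Heldermann, 1992.

\bibitem{V} M. Vazquez. Default-distance entropy and metric dimension in finite geometries. arXiv:2608.27788, 2026.

\end{thebibliography}

\end{document}
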